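\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, booktabs, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\ff}{\mathsf{f}}

\begin{document}

\title[Spectra of the Eisenstein circle]{The spectra of the Eisenstein circle beyond their first accumulation point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lagrange spectrum $\LL$ of the unit circle over $\mathbb{Q}(\sqrt{-3})$ is known to agree with the corresponding Markoff spectrum $\MM$ up to $4/\sqrt3$. We prove that the agreement ends exactly there. We give an asymptotic formula, with an optimal error term, for the Hausdorff dimension of the two spectra below $4/\sqrt3+\epsilon$, and we show that the dimension of $\MM\setminus\LL$ in this range is asymptotically one half of it. The same results hold for every Hecke group of even index $q\ge6$.
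\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Mark every Eisenstein integer whose absolute value is an ordinary integer, and shoot a ray from the origin through a point $z$ of the unit circle. Let $1/L(z)$ be the lower limit of the distance between the ray and a marked point tending to infinity. The finite values of $L(z)$ make up the \emph{Lagrange spectrum} $\LL$ of the circle over $\mathbb{Q}(\sqrt{-3})$. It is contained in the \emph{Markoff spectrum} $\MM$, which consists of the finite values of
\[
\sqrt{\Delta(f)/3}\ \sup_{(x,y)\in\mathbb{Z}^2\setminus\{0\}}\frac{\gcd(x,3)}{|f(x,y)|},
\]
where $f$ is a real binary quadratic form of discriminant $\Delta(f)>0$.

Cha, Chapman, Gelb and Weiss \cite{CCGW} proved that the part of $\LL$ below $4/\sqrt3$ is an explicit sequence converging to $4/\sqrt3$. They observed that A.~Schmidt \cite{Sch} had found the same sequence in $\MM$. How much further do the two spectra agree? How quickly do they grow once $4/\sqrt3$ is passed?

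\begin{theorem}\label{ThmI}
We have $\LL\cap(0,t]=\MM\cap(0,t]$ if and only if $t\le4/\sqrt3$.
\end{theorem}

Write $\dim$ for Hausdorff dimension and $W$ for Lambert's function, the inverse of $x\mapsto x\exp x$. With $\lambda=(3+\sqrt{13})/2$, put
\begin{equation}\label{EqD}
D(\epsilon)=\frac1{|\log\epsilon|}\,W\!\left(\frac{|\log\epsilon|}{2\log\lambda}\right)\sim\frac{\log|\log\epsilon|}{|\log\epsilon|}\qquad(\epsilon\to0^+).
\end{equation}

\begin{theorem}\label{ThmII}
Let $t=4/\sqrt3+\epsilon$. As $\epsilon\to0^+$, each of $\LL\cap(0,t)$ and $\MM\cap(0,t)$ has dimension
\[
2D(\epsilon)+O\!\left(\frac{\log|\log\epsilon|}{|\log\epsilon|^2}\right),
\]
and $O$ cannot be replaced by $o$. The set $(\MM\setminus\LL)\cap(0,t)$ has dimension $D(\epsilon)+O(1/|\log\epsilon|)$. In particular,
\[
\lim_{\epsilon\to0^+}\frac{\dim\bigl((\MM\setminus\LL)\cap(0,t)\bigr)}{\dim\bigl(\LL\cap(0,t)\bigr)}=\frac12.
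\]
\end{theorem}

\subsection{Spectra of Hecke groups}
The circle belongs to an infinite family, which we treat all at once. Throughout, $q\ge6$ is a fixed even integer, implied constants depend only on $q$, and
\[
\theta=\pi/q,\qquad C=\cos\theta,\qquad S=\sin\theta,\qquad t_q=2/C.
\]
The Hecke group $\mathbf{H}_q\subset\mathrm{PSL}_2(\mathbb{R})$ is generated by $x\mapsto-1/x$ and $x\mapsto x+2C$. Its spectra $\MM_q$ and $\LL_q$ are the sets of finite values of
\[
\sup_{\gamma\in\mathbf{H}_q}|\gamma x-\gamma x'|
\qquad\text{and}\qquad
\limsup_{|c(\gamma)|\to\infty}\frac1{c(\gamma)^2|x-\gamma\infty|},
\]
respectively. Here $x\ne x'$ are real numbers that are not cusps, and $c(\gamma)$ is the lower left entry of $\gamma$. One has $\MM=\MM_6$ and $\LL=\LL_6$; see \cite[\S3]{CCGW}, \cite[\S\S1--2]{CKS} and the end of \S\ref{SecPerron}.

\subsection{Main theorem}
Define
\[
\sigma=\sqrt{1-S^2C^2},\quad a=1+\sigma,\quad b=1-\sigma,\quad
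\lambda=\frac{C^2+\sigma}{S},\quad \tau=\lambda^{-2}.
\]
For $q=6$ we get $t_q=4/\sqrt3$, $\sigma=\sqrt{13}/4$ and $\lambda=(3+\sqrt{13})/2$. For even $n\ge2$, let
\[
\epsilon_n=t_q\sigma b\,\tau^{n+1},\qquad I_n=\bigl(t_q+(1-\tau)\epsilon_n,\ t_q+4\epsilon_n\bigr).
\]
Let $s_n$ be the dimension of the attractor $K_n$ of the two contractions
\begin{equation}\label{EqIFS}
f_0(u)=-\tau u,\qquad f_1(u)=\tau^{n+1}\frac{1+u}{1+abu}
\end{equation}
of the interval $[-2\tau^{n+1},2\tau^{n+1}]$.

\begin{theorem}[Main Theorem]\label{ThmMain}
Let $q\ge6$ be even. The spectra $\LL_q$ and $\MM_q$ agree on $(0,t_q]$, and the following hold for every sufficiently large even $n$.
\begin{itemize}
\item[(a)] The set $\MM_q\cap[t_q+4\epsilon_{n+2},t_q+4\epsilon_n]$ is covered by $I_n$ and one interval $I_n'$ of length $O(\epsilon_n^2)$, which lies to the right of $t_q+\epsilon_n/2$.
\item[(b)] The set $\LL_q\cap I_n$ has infinitely many isolated points, and
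\[
\dim(\LL_q\cap I_n)=\dim(\MM_q\cap I_n)=2s_n,\qquad
\dim\bigl((\MM_q\setminus\LL_q)\cap I_n\bigr)=s_n.
\]
\item[(c)] For $t=t_q+4\epsilon_n$, both $\LL_q\cap(0,t)$ and $\MM_q\cap(0,t)$ have dimension $2s_n$, and
\[
s_n\le\dim\bigl((\MM_q\setminus\LL_q)\cap(0,t)\bigr)\le s_n+\frac{\log2}{2(n+1)\log\lambda}.
\]
\end{itemize}
Moreover, Theorems~\ref{ThmI} and~\ref{ThmII} hold for $\LL_q$ and $\MM_q$, with $t_q$ in place of $4/\sqrt3$ and with the present $\lambda$ in \eqref{EqD}.
\end{theorem}

We do not know whether the last term in (c) can be removed. It is needed only on the short intervals $I_n'$.

\subsection{Literature review}
Vulakh \cite{Vul} showed that $t_q$ is the smallest accumulation point of $\MM_q$ for even $q$. The closest earlier work on what follows this point is due to Cha, Kim and Sim \cite{CKS}. They prove that $\LL_6\cap(0,4/\sqrt3+\epsilon)$ has positive dimension for every $\epsilon>0$, they find an isolated point at $\sqrt7$, and they expect positivity of the dimension for all even $q>6$. Theorem~\ref{ThmMain} gives this positivity in a sharp form. General Hecke groups are also the subject of the recent preprint \cite{CK}, whose full text we have not been able to consult.

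\subsection{Comparison with the classical spectra}
Our statements are modelled on results about the classical spectra $L\subset M$ near $3$. A formula of the shape \eqref{EqD} was proved there by Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite{EGMR}. Erazo, Lima, Matheus, Moreira and Vieira \cite{ELMMV} proved that $\inf(M\setminus L)=3$ and that the analogue of the ratio in Theorem~\ref{ThmII} has lower limit at least $1/2$. In our setting we also obtain the matching upper bound, and an exact equality on $I_n$.

Three ideas are borrowed from the classical theory. Sums of Cantor sets are placed in the Lagrange spectrum as in Moreira \cite{Mor}. Points of $M\setminus L$ are produced from a periodic word that replicates itself on one side, a mechanism going back to Freiman \cite{Fre} and Flahive \cite{Fla}. The upper bound rests on the observation of Matheus and Moreira \cite{MM} that the past or the future of a sequence giving a point of $M\setminus L$ has few continuations.

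\subsection{Structure of the paper}
In \S\ref{SecDigits} we extend the forbidden words of \cite[\S4]{CCGW} to all even $q\ge6$. What remains is described by a sequence of run lengths, and \S\ref{SecRuns} rewrites Perron's formula in these terms. The lower bounds are proved in \S\ref{SecLower}. In \S\ref{SecUpper} we prove the upper bounds and then the main theorem.

\section{Digit expansions and admissible sequences}\label{SecDigits}

\subsection{Perron's formula}\label{SecPerron}
A \emph{digit} is an integer $d$ with $|d|<q/2$. The matrices
\[
A_d=\frac1S\begin{pmatrix}\cos(d-1)\theta&\cos d\theta\\ \cos d\theta&\cos(d+1)\theta\end{pmatrix}
\]
act by fractional linear maps, and the intervals $A_d[0,\infty]$ tile $[0,\infty]$. Their endpoints are cusps. As the cusps are dense, the nested intervals $A_{d_0}\cdots A_{d_j}[0,\infty]$ shrink to a point $\|d_0d_1\cdots\|$, which depends continuously on the digits. Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Since $JA_dJ=A_{-d}$, negating all the digits inverts this point.

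For a digit sequence $T=(d_i)_{i\in\mathbb{Z}}$, put $x_i=\|d_id_{i+1}\cdots\|$ and $y_i=\|d_{i-1}d_{i-2}\cdots\|$, and define
\[
M(T)=\sup_i\max\Bigl\{x_i+\frac1{y_i},\,y_i+\frac1{x_i}\Bigr\}.
\]
Define $L(T)$ in the same way with $\limsup_{i\to+\infty}$ in place of $\sup_i$. Reversing or negating $T$ does not change $M(T)$.

The following is the usual cutting sequence description of the spectra; compare \cite{HaS} and \cite[\S2]{CKS}.

\begin{proposition}\label{PropPerron}
$\MM_q$ and $\LL_q$ are the sets of finite values of $M(T)$ and $L(T)$.
\end{proposition}

\begin{proof}
The images of the imaginary axis under $\mathbf{H}_q$ cut the upper half plane into ideal $q$-gons, and the vertical edges stand over $2C\mathbb{Z}$. The reflection $x\mapsto-x$ normalizes $\mathbf{H}_q$ and may be adjoined to it without changing the spectra. The map $A_d$ is this reflection followed by the $(q/2-d)$-th power of the rotation $x\mapsto2C-1/x$ of the polygon to the right of the axis.

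A geodesic whose endpoints are not cusps can therefore be moved so as to run from $-1/y_0$ to $x_0$ for some $T$. As $A_{d_i}$ is symmetric, its inverse sends $(-1/y_i,x_i)$ to $(-1/y_{i+1},x_{i+1})$. So $x_i+1/y_i$ and $y_i+1/x_i$ are the Euclidean diameters of the geodesic when one or the other end of the $i$-th edge it crosses is moved to $\infty$. The larger of the two is at least $2$. Any other cusp gives a diameter at most $2C<2$, because the geodesic then crosses no vertical edge. This proves the claim for $\MM_q$.

For $\LL_q$, apply the same argument to the geodesic from $\infty$ to $x_0$ and use $|\gamma^{-1}x-\gamma^{-1}\infty|=(c(\gamma)^2|x-\gamma\infty|)^{-1}$. By uniform continuity, $L(T)$ does not depend on the digits of negative index.
\end{proof}

For $q=6$, the matrices $N_1,\dots,N_5$ of \cite{CCGW} are $A_2J$, $A_1$, $A_0J$, $A_{-1}$, $A_{-2}J$. A factor $J$ only interchanges the two entries of the maximum. Thus Perron's formula for the circle \cite[\S3]{CCGW} is the formula for $L(T)$.

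\subsection{Admissible sequences}
Call $T$ \emph{admissible} if $M(T)\le t_q$. To study this condition uniformly in $q$, define the \emph{angle} $\alpha$ of $x\in[0,\infty]$ by
\[
x=\frac{\cos(\alpha-\theta/2)}{\cos(\alpha+\theta/2)}=\frac{1+h\tan\alpha}{1-h\tan\alpha},
\qquad|\alpha|\le\frac{\pi-\theta}2,\qquad h=\tan\frac\theta2.
\]
By the addition formulas, $A_dx$ has angle $d\theta-\psi(\alpha)$, where $\psi(\alpha)=\arctan(h^2\tan\alpha)$. So the angles $\alpha_i,\beta_i$ of $x_i,y_i$ satisfy
\begin{equation}\label{EqRec}
\alpha_i=d_i\theta-\psi(\alpha_{i+1}),\qquad\beta_i=d_{i-1}\theta-\psi(\beta_{i-1}).
\end{equation}
The function $\psi$ is odd and increasing, with $|\psi|\le\theta/2$. On $[-\pi/4,\pi/4]$ we have $|\psi|\le h^2$ and $\psi'\le2h^2$. As $\theta\le\pi/6$,
\[
h^2\le0.262\,\theta^2\le0.138\,\theta,\qquad\tan(1.138\,\theta)\le1.3\,\theta.
\]
Put $\eta=0.35\,\theta^3<0.1\,\theta$. Then $\psi(\theta+h^2)\le\eta$ and $\psi(\eta)\le0.08\,\eta$.

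Suppose that all digits of $T$ are $0$ or $\pm1$. Its angles are then at most $3\theta/2\le\pi/4$ in absolute value, hence at most $\theta+h^2$ by \eqref{EqRec}. In this case, therefore,
\begin{equation}\label{EqEta}
|\alpha_i-d_i\theta|\le\eta,\qquad|\beta_i-d_{i-1}\theta|\le\eta.
\end{equation}

\begin{lemma}\label{LemAngle}
Let $x,y\in(0,\infty)$ have angles $\alpha,\beta$. Then $x+1/y\le t_q$ if and only if $\sin(\alpha-\beta)\le S\cos(\alpha+\beta)$. If this holds and $\alpha\ge\beta$, then $|\alpha|,|\beta|\le\pi/4$ and
\begin{equation}\label{EqKey}
\alpha-\beta\le\theta\cos(\alpha+\beta).
\end{equation}
\end{lemma}

\begin{proof}
We have $x=C+S\tan(\alpha+\theta/2)$ and $1/y=C-S\tan(\beta-\theta/2)$, so
\[
x+\frac1y=2C+\frac{2S\sin(\alpha-\beta+\theta)}{\cos(\alpha-\beta+\theta)+\cos(\alpha+\beta)}.
\]
Comparison with $t_q=2C+2S^2/C$ gives the equivalence. If $0\le\alpha-\beta<\pi-\theta$, the inequality forces $\alpha-\beta\le\theta$ and then $(\alpha-\beta)+|\alpha+\beta|\le\pi/2$. Concavity of the sine on $[0,\theta]$ gives \eqref{EqKey}.
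\end{proof}

Say that a nonconstant sequence $T$ has \emph{run form} if it consists of runs of $1$'s and runs of $-1$'s, which alternate, are separated by single $0$'s, and have length at least two (possibly infinite). Equivalently, every factor of length four whose middle digits differ is $(-1,0,1,1)$, up to reversal and negation.

\begin{proposition}\label{PropRunForm}
There is $\delta>0$ with the following properties. Every nonconstant $T$ with $M(T)<t_q+\delta$ has run form. If $L(T)<t_q+\delta$, then some right tail of $T$ is constant or has run form.
\end{proposition}

\begin{proof}
First let $T$ be admissible and nonconstant. By Lemma~\ref{LemAngle}, all its angles lie in $[-\pi/4,\pi/4]$ and $|\alpha_i-\beta_i|\le\theta$. Since $2\theta-2h^2>\theta$, adjacent digits differ by at most one.

Suppose that $d_0=d_{-1}+1\ge2$. Then $\alpha_1-\beta_{-1}\le3\theta+2h^2$, and \eqref{EqRec} gives
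\[
\alpha_0-\beta_0\ge\theta-2h^2(3\theta+2h^2)\ge\theta(1-2\theta^2),\qquad
\alpha_0+\beta_0\ge3\theta-2h^2\ge2.7\,\theta.
\]
This contradicts \eqref{EqKey}, because $\cos s\le1-s^2/3$ for $|s|\le\pi/2$. By symmetry, all digits are $0$ or $\pm1$, and \eqref{EqEta} applies.

Now suppose that $(d_{-1},d_0)=(0,1)$, and put $\beta=\max\{\beta_0,0\}$. Increasing $y$ decreases $x+1/y$, so \eqref{EqKey} holds for $(\alpha_0,\beta)$. We have $\alpha_0\ge\theta-\eta$ and $\beta\le\eta$. If $d_1\ne1$, then $\alpha_0\ge\theta-\psi(\eta)$. If $d_{-2}\ne-1$, then $\beta\le\psi(\eta)$. In either case
\[
\alpha_0-\beta\ge\theta-1.08\,\eta=\theta(1-0.378\,\theta^2),
\]
whereas $\cos(\alpha_0+\beta)\le\cos(0.9\,\theta)\le1-0.39\,\theta^2$. This contradicts \eqref{EqKey}. Hence $T$ has run form.

By compactness, for small $\delta$ every factor of length four of a sequence with $M<t_q+\delta$ occurs in an admissible sequence. Likewise, a factor occurring infinitely often in the right half of $T$ occurs in a sequence with $M\le L(T)$. Both assertions follow.
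\end{proof}

We shrink $\delta$ so that none of the finitely many constant sequences has its value in $(t_q,t_q+\delta)$.

\section{Run sequences}\label{SecRuns}

\subsection{Perron's formula for run lengths}
Run lengths will be called \emph{letters}. They lie in the compact alphabets $\cA_n=\{n,n+1,\dots\}\cup\{\infty\}$, $n\ge2$. We write $\overline{k}$ for the one-sided constant sequence $kkk\cdots$, and a star denotes reversal.

Put $\kappa=a\tau/b$. Since $ab=S^2C^2$, we have $\sqrt\kappa=(1+\sigma)/(C(C^2+\sigma))$, whence $C^{-2}<\kappa<C^{-6}$. Also $C^2+\sigma>1.65$, so $\tau<S^2/2.7$. Therefore
\begin{equation}\label{EqConst}
\tau<\tfrac1{10},\qquad1+2\tau<\kappa<2.4.
\end{equation}
Let $r_k=(-1)^k\tau^{k+1}$, $r_\infty=0$, and $\phi_k(u)=r_k(1+u)/(1+abu)$. On $|u|\le2\tau^3$ we have $|\phi_k(u)-r_k|\le|r_ku|$ and $|\phi_k'|\le|r_k|$, as well as
\begin{equation}\label{EqDiff}
\phi_k(u)-\phi_k(u')=\frac{\sigma^2r_k\,(u-u')}{(1+abu)(1+abu')}.
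\end{equation}
For $Q=k_0k_1\cdots$ define $[Q]=\lim_j\phi_{k_0}\circ\cdots\circ\phi_{k_j}(0)$. This is continuous in $Q$, it ignores everything after a letter $\infty$, and $|[Q]|\le2\tau^{n+1}$ if all letters lie in $\cA_n$. Two rules determine the order of these numbers: $r_k<r_{k'}$ implies $[k\cdots]<[k'\cdots]$, and $\phi_k$ is increasing for even $k$ and decreasing for odd $k$.

A \emph{section} is a pair $P^*|Q$ of one-sided sequences of letters. Its \emph{value} is
\[
G(P^*|Q)=g(b[P])-g(a[Q]),\qquad g(x)=\frac{x}{1+x}.
\]
Let $\kk\in\cA_2^{\mathbb{Z}}$. At the \emph{cut} $i$ we put $P=k_{i-1}k_{i-2}\cdots$ and $Q=k_ik_{i+1}\cdots$, and we obtain a \emph{forward} section $P^*|Q$ and a \emph{backward} section $Q^*|P$. Let $m(\kk)$ be the supremum of the values of all these sections, and let $\ell(\kk)$ be their upper limit as $i\to+\infty$. Let $\sM$ and $\sL$ be the sets of all values of $m$ and $\ell$. By compactness, every element of $\sM$ equals $m(\kk)$ for some $\kk$ whose supremum is attained at the cut $0$.

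\begin{proposition}\label{PropReduction}
Suppose that $t=t_q(1+\sigma\mu)$ lies in $(t_q,t_q+\delta)$. Then $t\in\MM_q$ if and only if $\mu\in\sM$, and $t\in\LL_q$ if and only if $\mu\in\sL$.
\end{proposition}

\begin{proof}
Introduce coordinates $X$ and $u$ by
\[
X=Cx+C^2=a\,\frac{1+bu}{1+au}.
\]
The map $A_1$ becomes $X\mapsto C^2+X/(X-S^2)$. It fixes $a$ and $b$ and has derivative $-\tau$ at $a$, so it is $u\mapsto-\tau u$. The map $A_1^{-1}A_0J$ is $X\mapsto-X$, that is, $u\mapsto-(1+u)/(1+abu)$. Hence $A_1^kA_0J$ is $\phi_k$, and $\|1^{k_0}0\,(-1)^{k_1}0\,1^{k_2}\cdots\|$ has coordinate $u=[k_0k_1k_2\cdots]$.

Let $T$ have run form, with $(d_{-1},d_0)=(0,1)$. Let $P$ and $Q$ list the run lengths to the left and to the right of this $0$, continued by $\overline\infty$ after an infinite run. Then $Cx_0=a-C^2-2\sigma g(a[Q])$. Further, $1/y_0$ is the image under $A_0$ of the point with $u=[P]$. If $X'$ is the $X$-coordinate of that point, then
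\[
C/y_0=C^2+ab/X'=C^2+b+2\sigma g(b[P]).
\]
Adding, we obtain
\begin{equation}\label{EqPerronRuns}
x_0+1/y_0=t_q\bigl(1+\sigma G(P^*|Q)\bigr).
\end{equation}

If $d_i\le d_{i-1}$, then \eqref{EqEta} gives $\alpha_i-\beta_i\le0.2\,\theta$ and $\cos(\alpha_i+\beta_i)\ge\cos(2.2\,\theta)>0.4$. Thus $x_i+1/y_i\le t_q$ by Lemma~\ref{LemAngle}. Using reversal and negation, we conclude that each $0$ of $T$ contributes to $M(T)$ the numbers \eqref{EqPerronRuns} for $P^*|Q$ and $Q^*|P$, and that all other contributions are at most $t_q$. Together with Propositions~\ref{PropPerron} and~\ref{PropRunForm}, this proves both ``only if'' statements.

Conversely, let $m(\kk)=\mu$ be attained at the cut $0$. Discard what lies beyond the first $\infty$ on either side, if there is one. The remaining letters are the run lengths of a sequence $T$ with $M(T)=t$. If instead $\ell(\kk)=\mu$, replace each $k_i=\infty$ by $|i|+2$. This does not change $\ell(\kk)$, and it gives $T$ with $L(T)=t$.
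\end{proof}

\subsection{The least letter}
From now on $n$ is even and $\mu_n=b\tau^{n+1}$. Under Proposition~\ref{PropReduction}, the number $\mu_n$ corresponds to $t_q+\epsilon_n$, and $\sI_n=((1-\tau)\mu_n,4\mu_n)$ corresponds to $I_n$. For a section $z=\cdots j|k\cdots$ over $\cA_n$, the estimates preceding \eqref{EqDiff} give
\begin{equation}\label{EqFirst}
\frac{G(z)}{\mu_n}=(1+\eta_1)(-\tau)^{j-n}+(1+\eta_2)\,\kappa\,(-\tau)^{k-n-1},
\end{equation}
where $|\eta_1|,|\eta_2|\le7\tau^{n+1}<0.01$. Up to an error $O(\mu_n)$, this leaves the following possibilities.
\begin{equation}\label{EqTable}
\begin{array}{@{}cll@{}}
\toprule
\text{row}&\text{letters at the cut}&G(z)/\mu_n\\
\midrule
1&k=n&\text{at most }1-\kappa/\tau\\
2&j\ne n,\ k\ge n+2&\text{at most }(1+\kappa)\tau^2\\
3&j=n,\ k=n+2&1-\kappa\tau\\
4&j=n,\ k\ge n+4&\text{in }[1-\kappa\tau^3,\,1+\kappa\tau^4]\\
5&j=n,\ k=n+3&1+\kappa\tau^2\\
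6&k=n+1&\text{in }[\kappa-\tau,\,\kappa+1]\\
\bottomrule
\end{array}
\end{equation}
Let $n$ be large. By \eqref{EqConst}, rows 1 and 2 lie below $1/2$ and row 3 lies in $(1/2,1-\tau)$. Rows 4, 5 and 6 lie in $(1-\tau,4)$, each strictly above the preceding one.

\begin{lemma}\label{LemLeast}
Let $n\ge2$ be even.
\begin{itemize}
\item[(a)] The constant sequence with letter $n$ has $m<0$. Every other sequence whose least letter is $n$ or $n+1$ has $\mu_n/2<m<4\mu_n$.
\item[(b)] If $0<m(\kk)\le4\mu_n$, then $\kk\in\cA_n^{\mathbb{Z}}$. If $0<\ell(\kk)\le4\mu_n$, then $k_i\in\cA_n$ for all large $i$.
\end{itemize}
\end{lemma}

\begin{proof}
The constant sequence has $m=g(b[\overline n])-g(a[\overline n])<0$. Any other sequence in (a) contains $n+1$, or contains $n$ next to a letter $\ge n+2$. By \eqref{EqFirst}, $m/\mu_n$ is then at least $0.99\kappa-1.01\tau$ or $0.99-1.01\kappa\tau$, respectively. It is at most $1.01(1+\kappa)$. This proves (a).

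The first part of (b) follows, because $\mu_{n-2}/2>4\mu_n$. For the second, suppose that a letter $k<n$ occurs infinitely often to the right. Either $\kk$ is eventually constant, or its shifts accumulate at a nonconstant sequence that contains $k$ and has $m\le\ell(\kk)$. Both cases contradict (a).
\end{proof}

\subsection{The Cantor sets $K_n$}
In the notation of \eqref{EqIFS}, $\phi_{n+j}=f_0^j\circ f_1$. Hence $K_n=\{[Q]:Q\in\cA_n^{\mathbb{N}}\}$. The images of $f_0$ and $f_1$ are disjoint, so $K_n$ is a regular Cantor set. We use the standard facts about such sets \cite[Chapter 4]{PT}: distortion is bounded, the box dimension equals $s_n$, and $\sum_f\inf|f'|^{s_n}$, taken over the compositions $f$ of a given length, stays bounded away from $0$ and $\infty$.

\begin{lemma}\label{LemLambert}
If $n\to\infty$ and $|\log\epsilon|=|\log r_n|+O(1)$, then $s_n=D(\epsilon)+O(n^{-2}\log n)$.
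\end{lemma}

\begin{proof}
Write $s=s_n$ and $B=2\log\lambda$. Since $r_n/2\le f_1'\le r_n$, we have $(r_n/2)^s\le1-\tau^s\le r_n^s$. Thus $s\to0$, and $1-\tau^s=Bs\exp(O(s))$. So $Bs=\exp(-sY)$ for some $Y=|\log r_n|+O(1)$, which means that $s=W(Y/B)/Y$. The lemma now follows from
\begin{equation}\label{EqDerivative}
\frac{d}{dY}\,\frac{W(Y/B)}{Y}=-\frac{W(Y/B)^2}{(1+W(Y/B))\,Y^2}\sim-\frac{\log Y}{Y^2}.\qedhere
\end{equation}
\end{proof}

We need the following result of Hochman and Shmerkin \cite[Theorem 1.4 and Corollary 1.5]{HoS}. For $i=1,2$, let $X_i$ be the attractor of finitely many $C^2$ contractions of an interval, with positive derivatives and disjoint images. Let $\Lambda_i$ be the set of numbers $-\log f'(x_f)$, where $f$ is a composition of these contractions and $x_f$ is its fixed point. If $\Lambda_1-\Lambda_2$ is dense in $\mathbb{R}$, then
\begin{equation}\label{EqHS}
\dim(X_1-X_2)=\min\{1,\dim X_1+\dim X_2\}.
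\end{equation}

For even $N\ge4$, let $\mathcal{F}_N$ consist of the increasing compositions of $f_0$ and $f_1$ of length $N$, other than $f_1^N$. Let $K_{n,N}\subset K_n$ be its attractor, and let $\Lambda$ be the corresponding set of numbers $-\log f'(x_f)$.

\begin{lemma}\label{LemSub}
Each point of $K_{n,N}$ equals $[Q]$ for some $Q\in\cA_n^{\mathbb{N}}$ that does not contain $2N$ consecutive letters $n$. The set $\Lambda-\Lambda$ is dense in $\mathbb{R}$, and $\dim K_{n,N}\to s_n$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The first claim holds because every member of $\mathcal{F}_N$ involves $f_0$.

The set $\Lambda$ contains all positive integer multiples of $x=-N\log\tau$ and of
\[
y_j=-\log\bigl(\tau^{Nj-2}(f_1^2)'(u_j)\bigr),\qquad j\ge1,
\]
where $u_j>0$ is the fixed point of $f_0^{Nj-2}\circ f_1^2$. Here $u_j\to0$ and $(f_1^2)'$ is strictly monotone, so $y_j/x$ takes infinitely many values modulo $1$. Either one of them is irrational or their denominators are unbounded. In both cases the numbers $iy_j-i'x$ with $i,i',j\ge1$ are dense.

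Finally, each composition of length $N-1$ other than $f_1^{N-1}$ extends to a member of $\mathcal{F}_N$. So $\sum_{f\in\mathcal{F}_N}\inf|f'|^{s_n}$ is bounded below by a positive constant for large $N$. With any exponent $s<s_n$ the sum tends to infinity, and therefore $\dim K_{n,N}\ge s$ for large $N$.
\end{proof}

\section{Cantor sets in the spectra}\label{SecLower}

For the rest of the paper $n$ is a sufficiently large even integer, all letters lie in $\cA_n$, and
\[
\ee=n,\qquad\oo=n+1,\qquad\ff=n+2,\qquad\rho=\phi_n'([\overline\ee])\asymp r_n.
\]
Exponents on letters denote repetition. Among the $r_k$ with $k\in\cA_n$, the largest is $r_\ee$ and the smallest is $r_\oo$.

\subsection{Separation of values}
The next lemma says that a change on the left of a cut cannot cancel a change on the right. It is essential that its constants do not depend on $d$.

\begin{lemma}\label{LemSep}
Let $d\ge0$, and let $z_0$ be a section in the letters $\ee,\oo,\ff$. Assume that on each side of the cut at most six of its first $d+1$ letters differ from $\ee$. Let $z$ agree with $z_0$ in the first $d$ letters on both sides.
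\begin{itemize}
\item[(a)] We have $G(z)-G(z_0)=O(\rho^{d+1})$.
\item[(b)] If the next letters differ on at least one side, then $|G(z)-G(z_0)|\gg\rho^{d+1}$.
\item[(c)] If they differ on exactly one side, then $G(z)-G(z_0)$ has the sign of the change in the term of $G$ belonging to that side.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V=v_1\cdots v_j$ be a word in $\ee,\oo,\ff$ with at most six letters other than $\ee$. Let $u_i$ be the number $[\,\cdot\,]$ of the tail of $VQ$ following $v_i$. If $v_i$ is followed in $V$ by $l$ consecutive letters $\ee$, then $|u_i-[\overline\ee]|\le4r_n^{l+1}$. Each $l$ occurs at most seven times, so $\sum_i|u_i-[\overline\ee]|=O(\rho)$. Repeated use of \eqref{EqDiff} therefore gives
\[
[VQ]-[VQ']=\rho^{j}(-\tau)^{\sum(v_i-n)}\,([Q]-[Q'])\,(1+O(\rho)).
\]
As $[Q]-[Q']=O(\rho)$, this proves (a). It also shows that a side on which $d+1$ letters agree contributes $O(\rho^{d+2})$.

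If $Q$ and $Q'$ begin with different letters $k$ and $k'$, then
\[
|[Q]-[Q']|=\tau^{\min\{k,k'\}+1}\,\omega\,(1+O(\rho)),\qquad1-\tau^2\le\omega\le1+\tau.
\]
Hence a disagreement at the next letter on the right, or on the left, contributes in absolute value
\[
a\,r_n\rho^d\tau^{i}\omega\,(1+O(\rho)),\qquad\text{or}\qquad b\,r_n\rho^d\tau^{i'}\omega'\,(1+O(\rho)),
\]
where $i,i'$ are integers in $[0,14]$. This proves (c), and (b) when only one side disagrees.

If both sides disagree, the ratio of the two contributions is $\tau^{i-i'-1}(\kappa\omega/\omega')(1+O(\rho))$. By \eqref{EqConst},
\[
1<(1+2\tau)(1-\tau)\le\frac{\kappa\omega}{\omega'}\le\frac{2.4}{1-\tau}<\frac1\tau.
\]
So the ratio is bounded away from $1$, and (b) follows.
\end{proof}

\begin{lemma}\label{LemTop}
Let $R\ge1$. Every section of the form $\cdots\ee^{R+1}|\oo\,\ee^R\cdots$ has a larger value than every section not of this form. Its value lies in $[1.9\mu_n,3.5\mu_n]$.
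\end{lemma}

\begin{proof}
By the order rules, $G$ attains its maximum at $z_0=\overline\ee^{\,*}|\oo\,\overline\ee$. By Lemma~\ref{LemSep}, $G(z_0)-G(z)$ is $O(\rho^{R+2})$ if $z$ has the stated form, and $\gg\rho^{R+1}$ otherwise. The last claim follows from \eqref{EqFirst}.
\end{proof}

\subsection{The Lagrange spectrum}

\begin{proposition}\label{PropLowerL}
We have $\dim(\sL\cap\sI_n)\ge2s_n$.
\end{proposition}

\begin{proof}
Let $R=2N$, and let $P,Q$ be sequences as in Lemma~\ref{LemSub}. Put
\[
z=P^*\,\ff\,\ee^{R+1}|\oo\,\ee^R\,\ff\,Q.
\]
Concatenate longer and longer central factors of $z$, separated by the letter $\infty$. In the resulting sequence, only the forward sections at the centres have the form in Lemma~\ref{LemTop}, and their values tend to $G(z)$. Hence $G(z)\in\sL\cap\sI_n$.

As $P$ and $Q$ vary, $G(z)$ ranges over $X_1-X_2$, where $X_1$ and $X_2$ are fractional linear images of $K_{n,N}$. For large $N$ these are attractors of systems of contractions conjugate to $\mathcal{F}_N$, and conjugation preserves $\Lambda$. Since $2s_n<1$, Lemma~\ref{LemSub} and \eqref{EqHS} give $\dim(X_1-X_2)=2\dim K_{n,N}$. Now let $N\to\infty$.
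\end{proof}

\subsection{A self-replicating word}
Fix $R\ge1$ and put $p=2R+3$. Let $\ww=(w_i)$ be the sequence of period $p$ with
\[
w_0w_1\cdots w_{p-1}=\oo\,\ee^R\,\ff\,\ee^{R+1}.
\]
Let $z_0$ be its forward section at the cut $0$, and let $\nu=G(z_0)$. Lemma~\ref{LemTop} shows that $m(\ww)=\ell(\ww)=\nu$ and that $\nu$ increases strictly with $R$. Lemma~\ref{LemSep} applies to $z_0$ for all $d\le3p-1$. Define
\[
\mathsf{J}=(\nu-\rho^{2p-1/2},\,\nu+\rho^{2p-1/2})\subset\sI_n,\qquad V=w_{-2p+1}\cdots w_{2p-2}.
\]

\begin{proposition}\label{PropGap}
We have $\sL\cap\mathsf{J}=\{\nu\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{LemSep}(b), a section with value in $\mathsf{J}$ agrees with $z_0$ in $2p-1$ letters on both sides. In other words, its central factor is $V$.

Next, suppose that $k_i=w_i$ for $-2p+1\le i\le2p-2$, and that the forward sections of $\kk$ at the cuts $-p$ and $-2p$ have values below $\sup\mathsf{J}$. We claim that $k_i=w_i$ also for $-3p+1\le i\le-2p$, so that $V$ occurs again $p$ places to the left. If not, let $-j$ be the largest index in this range at which the sequences differ. At both cuts, the right side agrees with that of $z_0$ in at least $3p-1$ letters.

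If $j=2p$, the left side at the cut $-p$ agrees with that of $z_0$ in exactly $p-1$ letters, all of them even. After them, $\oo$ is replaced by a letter $k$ with $r_k>r_\oo$. By Lemma~\ref{LemSep}, the value exceeds $\nu$ by $\gg\rho^p$, a contradiction.

If $j>2p$, the left sides at the cuts $-p$ and $-2p$ agree with that of $z_0$ in exactly $j-p-1\le2p-2$ and $j-2p-1$ letters. The first of these common words contains one odd letter and the second contains none. So the two values differ from $\nu$ with opposite signs. One of them exceeds $\nu$ by $\gg\rho^{2p-1}$, which is again a contradiction. This proves the claim.

Now let $\ell(\kk)\in\mathsf{J}$. By Lemma~\ref{LemLeast} we may assume that $\kk\in\cA_n^{\mathbb{Z}}$. Far to the right all values are below $\sup\mathsf{J}$, and $V$ or $V^*$ occurs infinitely often. In that region each occurrence of $V$ propagates to the left in steps of $p$, and each occurrence of $V^*$ propagates to the right. In either case a right tail of $\kk$ is a tail of $\ww$ or of $\ww^*$. Hence $\ell(\kk)=\nu$.
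\end{proof}

Although $\ww$ cannot be abandoned on the left at this level, it can be abandoned on the right.

\begin{proposition}\label{PropLowerDiff}
We have $\dim((\sM\setminus\sL)\cap\sI_n)\ge s_n$.
\end{proposition}

\begin{proof}
Let $R=2N$, let $Q$ be as in Lemma~\ref{LemSub}, and put
\[
\kk=\cdots w_{2p-3}\,w_{2p-2}\,\ff\,Q.
\]
Thus the letter $w_{2p-1}=\ee$ has been replaced by $\ff$. By Lemma~\ref{LemTop}, only the forward sections at the cuts $(1-j)p$, $j\ge0$, matter for $m(\kk)$. The left side of such a section equals that of $z_0$. Its right side agrees with that of $z_0$ in exactly $(j+1)p-1$ letters, of which $j+1$ are odd.

Since $r_\ff<r_\ee$, Lemma~\ref{LemSep} gives the following. For $j=0$ the value is less than $\nu$. For $j=1$ it exceeds $\nu$ by an amount $\asymp\rho^{2p}$. For $j\ge2$ it is $\nu+O(\rho^{3p})$. So $m(\kk)$ is the value at the cut $0$, and it lies in $\mathsf{J}\setminus\{\nu\}$. By Proposition~\ref{PropGap} it is not in $\sL$.

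This value is a nonconstant fractional linear function of $[Q]$. Hence $(\sM\setminus\sL)\cap\sI_n$ contains a diffeomorphic copy of $K_{n,N}$. Now let $N\to\infty$.
\end{proof}

\section{Trapped sequences and proof of the main theorem}\label{SecUpper}

\subsection{Continuations of a trapped past}
For a left-infinite sequence $P^*$ and a number $t$, let
\[
E(P^*,t)=\{Q\in\cA_n^{\mathbb{N}}:m(P^*Q)\le t\}.
\]
Say that $P^*$ is \emph{trapped at level $t$} if no element of $E(P^*,t)$ ends with $\overline\infty$. Every extension of $P^*$ by a finite word is then trapped too.

\begin{lemma}\label{LemTrapped}
Let $P^*$ be trapped at level $t>\mu_n/2$, and let $E=E(P^*,t)$.
\begin{itemize}
\item[(a)] The set $[E]=\{[Q]:Q\in E\}$ has upper box dimension at most $\log2/|\log r_n|$.
\item[(b)] If $t>(1-\tau)\mu_n$, then $E$ is countable.
\end{itemize}
\end{lemma}

\begin{proof}
Call a pair of letters \emph{safe} if every section with these letters at the cut, in either order, has value at most $t$. Call $Z\in\cA_n^{\mathbb{N}}$ an \emph{exit} if it ends with $\overline\infty$ and all its pairs of adjacent letters are safe. We use one principle repeatedly:
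\begin{equation}\label{EqBetween}
\text{if $UZ_1,UZ_2\in E$, no exit $Z$ has $[Z_1]\le[Z]\le[Z_2]$.}
\end{equation}
Indeed, at a cut inside $P^*U$ or at its end, both values of $P^*UZ$ are monotone functions of $[Z]$, so they would be at most $t$. At the later cuts the letters form safe pairs. Thus $UZ$ would lie in $E$, which is impossible.

(a) By \eqref{EqTable}, any two letters $\ge n+2$ form a safe pair. Suppose that a prefix $U$ can be followed, within $E$, by three different letters. Let $k$ be the one with the middle value of $r_k$. Then $k\ge n+2$, and the exit $k\,\overline\infty$ violates \eqref{EqBetween}. So the elements of $E$ have at most $2^j$ prefixes of length $j$, and $[E]$ is covered by $2^j$ intervals of length $4r_n^{j+1}$.

(b) Now $\{\ee,\ee\}$ and $\{\ee,\ff\}$ are safe as well. It suffices to show that, of any two distinct elements of $E$, one ends with $\overline\ee$. Write them as $UkQ$ and $Uk'Q'$ with $k<k'$. Applying \eqref{EqBetween} to the exit $\overline\infty$, we see that $r_kr_{k'}>0$. So $k$ and $k'$ are finite and have the same parity. The numbers $[k\cdots]$ and $[k'\cdots]$ therefore have the same sign, and the former are larger in absolute value. Note that $|[kZ]|$ and $|[k'Z]|$ increase with $[Z]$.

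Suppose first that $\{\ee,k'\}$ is safe. If $Q'\ne\overline\ee$, then $[Q']<[\ee^j\ff\,\overline\infty]$ for large $j$, and the exit $k'\ee^j\ff\,\overline\infty$ violates \eqref{EqBetween}. Thus $Q'=\overline\ee$.

Suppose next that $\{\ee,k'\}$ is not safe. Then $k'\ge n+3$, and $t$ is smaller than some value in row 4 or 5 of \eqref{EqTable}. So the letter $\oo$ does not occur in any sequence with $m\le t$. In particular $k\ne\oo$, and parity gives $k'\ge n+4$. Hence $t$ is smaller than some value in row 4, and $n+3$ cannot stand next to $\ee$ in such a sequence. Also $k\ne\ee$, since otherwise the exit $\ff\,\overline\infty$ would violate \eqref{EqBetween}.

Under these restrictions, the order rules give $[Q]\ge[(n+3)\,\ff\,\overline\ee]$, with equality only if the sequences coincide. If the inequality were strict, the exit $k\,(n+3)\,\ff\,\ee^j\ff\,\overline\infty$ would violate \eqref{EqBetween} for large $j$. Thus $Q$ ends with $\overline\ee$.
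\end{proof}

\subsection{The difference of the spectra}

\begin{proposition}\label{PropUpperDiff}
We have $\dim((\sM\setminus\sL)\cap\sI_n)\le s_n$ and
\[
\dim\bigl((\sM\setminus\sL)\cap(\mu_n/2,4\mu_n)\bigr)\le s_n+\frac{\log2}{|\log r_n|}.
\]
\end{proposition}

\begin{proof}
Uniform continuity of $G$ allows sequences to be glued. For every $\epsilon>0$ there is $N(\epsilon)$ such that, if $P_1^*UQ_1$ and $P_2^*UQ_2$ both have $m\le t$ and $U$ has length at least $N(\epsilon)$, then $m(P_1^*UQ_2)\le t+\epsilon$.

Let $\mu\in(\sM\setminus\sL)\cap(\mu_n/2,4\mu_n)$. Write $\mu=m(\kk)$ with the supremum attained at the cut $0$. By Lemma~\ref{LemLeast}, $\kk\in\cA_n^{\mathbb{Z}}$. We claim that some left-infinite part of $\kk$ or of $\kk^*$ is trapped at some level $t>\mu$.

Suppose not. For any $\epsilon>0$ and $j$, we can alter $\kk$ to the right of $k_j$ so that it ends with $\overline\infty$ and has $m\le\mu+\epsilon$. We can do the same to the left of $k_{-j}$. For large $j$, gluing these two sequences along $k_{-j}\cdots k_j$ gives a finite word $V_\epsilon$ with
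\[
|m(\overline\infty^{\,*}V_\epsilon\,\overline\infty)-\mu|\le2\epsilon.
\]
Values ignore everything beyond a letter $\infty$. So a sequence ending with $V_1\infty V_{1/2}\infty V_{1/3}\cdots$ has $\ell=\mu$, contrary to $\mu\notin\sL$. This proves the claim.

After reversing $\kk$ if necessary, we may write $\kk=P^*UQ$, where $P^*U$ contains the cut $0$ and is trapped at level $t$, and $U$ is as long as we please. Choose rational numbers $t'$ and $\epsilon$ with $\mu<t'<t'+2\epsilon<t$, and take $U$ of length at least $N(\epsilon)$. For each of the countably many pairs $(U,t')$ that can arise, fix once and for all a sequence $P_0^*UQ_0$ with $m\le t'$. Gluing shows that $Q\in E(P_0^*U,t'+\epsilon)$. It also shows that
\[
E(P_0^*U,t'+\epsilon)\subset E(P^*U,t'+2\epsilon),
\]
so $P_0^*U$ is trapped at level $t'+\epsilon>\mu$.

Thus one side of the cut $0$ is a finite word followed by an element of one of countably many sets $E$ as in Lemma~\ref{LemTrapped}. The other side lies in $\cA_n^{\mathbb{N}}$. Consequently the numbers $\mu$ are covered by countably many Lipschitz images of sets $K_n\times[E]$. The dimension of such a product is at most $s_n$ plus the upper box dimension of $[E]$. For $\mu\in\sI_n$ the set $E$ is countable, and the dimension is at most $s_n$.
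\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $T$ be admissible and nonconstant. It has run form by Proposition~\ref{PropRunForm}. By \eqref{EqPerronRuns} and Lemma~\ref{LemLeast}(a), its run lengths are all equal to one even number, or all infinite. So $T$ is periodic or $M(T)=t_q$. The number $t_q$ is the Lagrange value of any sequence in run form whose run lengths tend to infinity. Hence the two spectra agree on $(0,t_q]$, and they are countable there.

Above $t_q$ we use Proposition~\ref{PropReduction}. By Lemma~\ref{LemLeast}, an element of $\sM\cap[4\mu_{n+2},4\mu_n]$ exceeds $\mu_n/2$ and is the value of a section over $\cA_n$. By \eqref{EqTable}, it lies in $\sI_n$ or equals $(1-\kappa\tau)\mu_n+O(\mu_n^2)$. This proves (a).

By Lemma~\ref{LemLeast} again, $\sM\cap(0,4\mu_n)$ lies in a Lipschitz image of $K_n\times K_n$, so its dimension is at most $2s_n$. Together with Propositions~\ref{PropLowerL}, \ref{PropLowerDiff} and~\ref{PropUpperDiff}, this gives the dimensions in (b). Proposition~\ref{PropGap} gives a different isolated point for each $R$. For (c), apply Proposition~\ref{PropUpperDiff} to every even $n'\ge n$, noting that $s_{n'}\le s_n$ and $|\log r_n|=2(n+1)\log\lambda$.

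The intervals $I_n$ converge to $t_q$ and $s_n>0$, so (b) completes the proof of Theorem~\ref{ThmI} for every $q$. For Theorem~\ref{ThmII}, choose an even $n$ with $4\epsilon_{n+2}\le\epsilon<4\epsilon_n$. Then $|\log\epsilon|=|\log r_n|+O(1)$, and the asymptotic formulas follow from Lemma~\ref{LemLambert} and part (c), applied to $n$ and $n+2$.

Finally, (a) shows that the dimensions do not change while $\epsilon$ runs through $[4\epsilon_{n+2},\epsilon_n/2]$. On this interval $|\log\epsilon|$ varies by $\log(1/(8\tau^2))>2$, so $D(\epsilon)$ varies by $\gg n^{-2}\log n$, by \eqref{EqDerivative}. Therefore the first error term in Theorem~\ref{ThmII} cannot be improved.
\end{proof}

\end{document}
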